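# Cut-polytope facets and extremal sparse positive semidefinite matrices: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Solus, Uhler and Yoshida proved that if a graph $G$ has no $K_5$ minor, then each facet $\langle\alpha,x\rangle\le b$ of its $\pm1$ cut polytope gives the off-diagonal entries of an extremal positive semidefinite matrix of rank $b$ with sparsity pattern $G$. They also proved that no other extremal ranks occur when $G$ is series-parallel. We give short proofs of both results. The first uses a signed cyclic shift and a three-term recurrence. The second uses a count of components and needs no matrix completion theory.

## 1. Introduction

Let $G=(V,E)$ be a finite simple graph. Let $L(G)$ be the space of real symmetric $V\times V$ matrices $X$ with $X_{ij}=0$ whenever $i\ne j$ and $ij\notin E$. Let $P(G)$ be the cone of positive semidefinite (PSD) matrices in $L(G)$. Write $X_E=(X_{ij})_{ij\in E}$.

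A nonzero $X\in P(G)$ is *extremal* if $X=Y+Y'$ with $Y,Y'\in P(G)$ forces $Y$ to be a multiple of $X$. The *sparsity order* of $G$ is the largest rank of an extremal matrix.

The cut polytope $\mathrm{CUT}^{\pm}(G)\subset\mathbb R^E$ is the convex hull of the vectors $(s_is_j)_{ij\in E}$ with $s\in\{\pm1\}^V$. It satisfies two families of inequalities $\langle\alpha,x\rangle\le b$:

* **Edge inequalities:** $\pm x_e\le1$ for $e\in E$.
* **Cycle inequalities:** $\sum_{e\in E(C)}\alpha_ex_e\le m-2$, where $C$ is a chordless cycle of length $m\ge3$, each $\alpha_e=\pm1$, and $\prod_{e\in E(C)}\alpha_e=-1$.

If $G$ has no $K_5$ minor, the facets are given exactly by the cycle inequalities and by the edge inequalities of edges lying in no triangle. This is the classical theorem of Barahona and Mahjoub [2], which builds on Seymour [12]; see also [6, §27.3]. We always scale facet inequalities as above.

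The following two theorems are the main results of Solus, Uhler and Yoshida [13, Theorems 1.3 and 1.4], including their assertion about ranks.

**Theorem A (facet-ray identification).** *Let $G$ have no $K_5$ minor. For every facet $\langle\alpha,x\rangle\le b$ of $\mathrm{CUT}^{\pm}(G)$ there is an extremal $M\in P(G)$ with $M_E=-\alpha$ and $\operatorname{rank}M=b$.*

**Theorem B (series-parallel graphs).** *Let $G$ have no $K_4$ minor. The ranks of the extremal matrices of $P(G)$ are exactly $1$ and the numbers $m-2$, where $m$ is the length of a chordless cycle of $G$. If $E\neq\emptyset$, these are exactly the constant terms $b$ of the facets of $\mathrm{CUT}^{\pm}(G)$. The sparsity order is $m^*-2$, where $m^*$ is the length of a longest chordless cycle, or $1$ if $G$ is a forest.*

### Previous proofs

The proof of Theorem A in [13] starts from the list of facets above and treats a cycle of length $m$ in three steps:

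1. It writes down Gram vectors in $\mathbb R^{m-2}$ for special sign patterns.
2. It checks that $m(m-3)/2$ associated symmetric matrices are linearly independent. Extremality then follows from the dimension criterion of Agler, Helton, McCullough and Rodman [1].
3. It reaches the other sign patterns by switching, with separate cases for odd and even $m$.

Theorem B is reduced in [13] to the case of a cycle by dualizing the cycle-completability theorem from the memoir of Barrett, Johnson and Loewy [3]. Laurent [8] also solved the completion problem for series-parallel graphs.

Later, Blekherman, Sinn and Velasco [5] determined the least extremal rank greater than one, using free resolutions, and exhibited an extremal matrix of rank $m-2$ for the $m$-cycle. Blekherman and Shu [4] studied the extremal matrices of cycles further, and the constant $\cos(\pi/m)$ that appears below also appears in their work. The recent papers [9, 11] take cycle completability from [3]. I know of no earlier simplified proof of Theorems A and B.

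### What is new

The contribution is the proofs.

* For Theorem A, one formula, $M=\lambda I-T-T^{-1}$, covers every cycle length and every sign pattern. Gram vectors, the dimension criterion, the independence computation, switching and the parity cases are all removed.
* For Theorem B, the completion theorem and the duality argument are replaced by a short count of components (Lemma 3). The case of a cycle is proved as well.

The only result we quote is the list of facets. As in [13], it serves only to say which inequalities the theorems concern. Every assertion about matrices in the two theorems is proved here by elementary linear algebra.

Several ingredients are familiar. The recurrence in Lemma 1 is standard for periodic Jacobi matrices, and propagating zeros around a cycle is a common argument for stresses in rigidity theory. The spectrum of a signed cycle is classical. Lemma 2 is part of the usual description of the faces of a spectrahedron [10]. Splitting a PSD matrix along a separator, as in Lemma 3, goes back to [1, 7].

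### Two standard observations

First, if $X=Y+Y'$ with $Y,Y'$ PSD, then
$$\ker X\subseteq\ker Y. \tag{1}$$
Indeed, $Xx=0$ gives $x^{\mathsf T}Yx=0$, and hence $Yx=0$. In particular, every rank-one matrix in $P(G)$ is extremal.

Second, let $H$ be an induced subgraph of $G$, and regard $P(H)$ as a subset of $P(G)$ by padding with zeros. By (1), a zero column of $X$ is also a zero column of $Y$ and $Y'$. So a matrix of $P(H)$ is extremal in $P(H)$ if and only if it is extremal in $P(G)$.

## 2. Proof of Theorem A

Index the vertices of the cycle $C_m$ by $\mathbb Z/m$, where $m\ge 3$.

**Lemma 1.** *Let $X\in P(C_m)$ satisfy $X_{i,i+1}\ne0$ for all $i$, and $\dim\ker X\ge2$. Then $X$ is extremal and has rank $m-2$.*

*Proof.* A vector $x\in\ker X$ satisfies
$$X_{i,i-1}x_{i-1}+X_{ii}x_i+X_{i,i+1}x_{i+1}=0\qquad\text{for all } i,$$
so it is determined by any two consecutive coordinates. Since $\dim\ker X\ge2$, each map $x\mapsto(x_i,x_{i+1})$ is therefore an isomorphism $\ker X\to\mathbb R^2$. Hence $\operatorname{rank}X=m-2$, and
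$$\text{no nonzero vector supported on an edge }\{i,i+1\}\text{ is orthogonal to }\ker X. \tag{2}$$

Let $X=Y+Y'$ with $Y,Y'\in P(C_m)$. Choose $c$ so that $Z=Y-cX$ has $Z_{1,0}=0$. By (1), every row of $Z$ is orthogonal to $\ker X$. If $Z_{i,i-1}=0$, then row $i$ is supported on $\{i,i+1\}$, so it vanishes by (2). By symmetry, $Z_{i+1,i}=0$. Going once around the cycle gives $Z=0$, so $Y=cX$. ∎

*Proof of Theorem A.* For an edge inequality $\varepsilon x_{ij}\le1$ with $\varepsilon=\pm1$, take the rank-one matrix $M=zz^{\mathsf T}$, where $z=e_i-\varepsilon e_j$.

For a cycle inequality, the cycle is an induced subgraph, so we may assume $G=C_m$. Write $\alpha_i$ for the coefficient of the edge $\{i,i+1\}$. Define the signed shift $T$ by
$$Te_i=\alpha_ie_{i+1}.$$
Then $T$ is orthogonal, and $T^m=-I$ because $\prod_i\alpha_i=-1$. The matrix $A=T+T^{-1}=T+T^{\mathsf T}$ lies in $L(C_m)$, has zero diagonal, and has $A_E=\alpha$. Let $\lambda$ be its largest eigenvalue. Since $\operatorname{tr}A=0$, we have $\lambda\ge0$. Put
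$$M=\lambda I-A.$$
Then $M\in P(C_m)$ and $M_E=-\alpha$.

Take a nonzero $x\in\ker M$. Since $T$ commutes with $M$, also $Tx\in\ker M$. If $Tx=\mu x$ for a real number $\mu$, then $\mu^m=-1$, so $\mu=-1$ and $Ax=-2x$. This contradicts $\lambda\ge0$. Thus $x$ and $Tx$ are linearly independent. By Lemma 1, $M$ is extremal of rank $m-2=b$. ∎

The construction works for the edge and cycle inequalities of every graph. The eigenvalues of $T$ are the $m$-th roots of $-1$, so $\lambda=2\cos(\pi/m)$, although the proof does not need this value.

## 3. Proof of Theorem B

**Lemma 2.** *If $X$ is extremal in $P(H)$, and $Z\in L(H)$ satisfies $\ker X\subseteq\ker Z$, then $Z$ is a multiple of $X$.*

*Proof.* Both matrices are symmetric and vanish on $\ker X$, and $X$ is positive definite on $(\ker X)^\perp$. So for small $\varepsilon>0$ the two matrices $\frac12(X\pm\varepsilon Z)$ lie in $P(H)$. Their sum is $X$, so they are multiples of $X$. ∎

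**Lemma 3.** *Suppose that $P(H)$ has an extremal matrix $X$ with all diagonal entries positive. If $S\subseteq V(H)$ contains exactly $q$ nonadjacent pairs of vertices, then $H-S$ has at most $q+1$ components.*

*Proof.* Write $X=U^{\mathsf T}U$, and let $u_i$ be the columns of $U$. For a component $D$ of $H-S$, let $\Pi_D$ be the orthogonal projection onto $\operatorname{span}\{u_i:i\in D\}$, and put
$$X^D=U^{\mathsf T}\Pi_DU.$$
This symmetric matrix vanishes on $\ker U=\ker X$. Vectors $u_i$ from different components are orthogonal. So for $i\notin S$, column $i$ of $X^D$ equals column $i$ of $X$ if $i\in D$, and is zero otherwise.

Suppose that $D_0,D_1,\dots,D_{q+1}$ are distinct components. Choose $c_1,\dots,c_{q+1}$, not all zero, such that
$$Z=\sum_{j=1}^{q+1}c_jX^{D_j}$$
vanishes at the $q$ nonadjacent pairs in $S$. Each column of $Z$ indexed outside $S$ is a multiple of the corresponding column of $X$. So $Z$ vanishes at all other nonadjacent pairs too, and $Z\in L(H)$.

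By Lemma 2, $Z=cX$ for some $c$. A diagonal entry in $D_0$ gives $c=0$. For $j\ge1$, a diagonal entry in $D_j$ gives $c_j=c$. So all $c_j$ are zero, a contradiction. ∎

*Proof of Theorem B.* Let $X$ be extremal in $P(G)$, and let $H$ be the subgraph induced on $\{i:X_{ii}>0\}$. All other rows and columns of $X$ vanish, so we regard $X$ as an extremal matrix of $P(H)$. By Lemma 3 with $|S|\le1$, the graph $H$ is connected and has no cut vertex.

If $H$ has at most two vertices, then $P(H)$ is the full PSD cone, and $X$ has rank one by the spectral theorem. Otherwise $H$ is not a tree, so it contains a chordless cycle $C$, of length $m$ say. This cycle is also chordless in $G$.

*Step 1: $H=C$.* If not, let $D$ be a component of $H-V(C)$. It has at least two neighbours on $C$, since $H$ is connected and has no cut vertex. It has at most two, since otherwise contracting $D$ to a vertex would produce a $K_4$ minor. Call these neighbours $s$ and $t$.

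Then $D$ is a component of $H-\{s,t\}$. It is not the only one, since $C$ has a third vertex. By Lemma 3, the vertices $s,t$ are nonadjacent and there is exactly one other component. That component contains both arcs of $C-\{s,t\}$. A shortest path in it between the two arcs meets $C$ only at its ends. This path, the cycle $C$, and an $s$–$t$ path through $D$ form a subdivision of $K_4$, a contradiction.

*Step 2: $X$ has rank $m-2$.* Suppose that a nonzero vector $z$ supported on an edge of $C$ is orthogonal to $\ker X$. By Lemma 2, $zz^{\mathsf T}$ is a nonzero multiple of $X$. This is impossible, because $X$ has $m\ge3$ positive diagonal entries. So (2) holds.

The vectors supported on a given edge form a two-dimensional space, so (2) forces $\dim\ker X\ge2$. It also forces $X_{i,i-1}\ne0$ for every $i$, since otherwise row $i$ of $X$ would violate (2). By Lemma 1, $\operatorname{rank}X=m-2$.

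Thus only the listed ranks occur. Conversely, $e_ie_i^{\mathsf T}$ is extremal of rank $1$, and Section 2 gives an extremal matrix of rank $m-2$ for each chordless $m$-cycle. The formula for the sparsity order follows.

Finally, $G$ has no $K_5$ minor, so the list of facets applies. Each chordless $m$-cycle gives facets with $b=m-2$, and all other facets have $b=1$. The value $b=1$ occurs when $E\ne\emptyset$, because an edge either lies in a triangle or gives a facet itself. ∎

## 4. Supplement: the polar of the elliptope

The remaining theorem in the introduction of [13] motivates Theorem A but is not needed to prove it. We include the standard duality argument for completeness.

The elliptope of $G$ is $\mathcal E_G=\{Y_E: Y\text{ is PSD with unit diagonal}\}$. The polar of a set $K$ is $K^\circ=\{y:\langle x,y\rangle\le1\text{ for all }x\in K\}$.

**Proposition** (cf. [13, Theorem 1.1]). $\ \mathcal E_G^\circ=\{-X_E: X\in P(G),\ \operatorname{tr}X=2\}$.

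*Proof.* Call the right side $Q$. It is compact and convex and contains $0$, so by the bipolar theorem it suffices to show $Q^\circ=\mathcal E_G$.

For $y\in\mathbb R^E$, let $Y_0\in L(G)$ have unit diagonal and edge entries $y$. For $X\in P(G)$ we have $\operatorname{tr}(XY_0)=\operatorname{tr}X+2\langle X_E,y\rangle$. So $y\in Q^\circ$ if and only if $Y_0$ lies in the dual cone of $P(G)$, which is the closure of $\mathrm{PSD}+L(G)^\perp$.

This sum is already closed: matrices in $L(G)^\perp$ have zero diagonal, and PSD matrices with bounded diagonal form a bounded set. Finally, $Y_0\in\mathrm{PSD}+L(G)^\perp$ says exactly that $y\in\mathcal E_G$. ∎

The minus sign is omitted in the arXiv version of [13]. It is needed, as $G=K_3$ and the matrix with all entries $2/3$ show.
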